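\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ws}{w^{\sharp}}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}

\begin{document}

\baselineskip=17pt

\title[Bounded gaps in almost all very short intervals]{Bounded gaps between primes in almost all very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $m\geq 2$. We prove, under the Generalized Riemann Hypothesis, that for almost all $x$ the interval $(x, x+(\log x)^{C}]$ contains $m$ primes within a bounded distance of one another, where $C$ and the distance depend only on $m$. Earlier methods require the length of the interval to be a fixed power of $x$. The main step is a theorem of Bombieri--Vinogradov type for almost all intervals of polylogarithmic length, in which the moduli go up to $x^{1/200}$.
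\end{abstract}

\maketitle

\section{Introduction}

The average distance between consecutive primes near $x$ is $\log x$, and primes are expected to occur in almost all intervals that are only slightly longer than this. Here a property holds for \emph{almost all} $x$ if the set of $x\in[X,2X]$ for which it fails has measure $o(X)$. In 1943, Selberg \cite{Se} deduced from the Riemann Hypothesis that almost all intervals $(x,x+H]$ contain the expected number of primes, provided that $H/(\log x)^2\to\infty$. Prachar \cite{Pr} extended this to arithmetic progressions. Put
$$
E(x,H;q,a):=\sum_{\substack{x<n\leq x+H\\ n\equiv a\md q}}\Lambda(n)-\frac{H}{\varphi(q)}.
$$
Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), Prachar showed that for $1\le q\leq H\leq X$ one has
\begin{equation}\label{Prachar}
\sum_{\substack{a\md q\\ (a,q)=1}}\frac1X\int_X^{2X}|E(x,H;q,a)|^2dx\ll H(\log X)^2
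\end{equation}
(see also \cite{GoYi}). A proof of GRH, formalized in Lean, was announced by Alp\"oge (with Claude) in November 2026; we refer to Banks \cite{Ba} for an account. Granting it, all the results below are unconditional. We keep GRH as an explicit hypothesis, and use it only through \eqref{Prachar}.

Zhang \cite{Zh} proved that there are infinitely many bounded gaps between primes. Maynard \cite{Ma} and Tao then showed that, for every $m$, infinitely many intervals of bounded length contain $m$ primes. The Hardy--Littlewood conjectures predict that such clusters obey an analogue of Selberg's theorem: they should occur in almost all intervals of length $(\log x)^{C}$, for a suitable $C=C(m)$. As far as we know, all previous results in this direction concern intervals whose length is a power of $x$. Maynard \cite{Ma} noted that his method applies to all intervals of length $x^{7/12+\varepsilon}$, and Alweiss and Luo \cite{AlLu} reached the length $x^{0.525}$. For almost all intervals, one can appeal to the estimate
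\begin{equation}\label{ShortBV}
\frac1X\int_X^{2X}\sum_{q\leq D}\max_{(a,q)=1}|E(x,H;q,a)|\,dx\ll_A \frac{H}{(\log X)^A}.
\end{equation}
Koukoulopoulos \cite{Ko} proved \eqref{ShortBV} for $D^2\leq HX^{-1/6-\varepsilon}$, together with a substitute that gives lower bounds, in which $1/6$ is replaced by $1/15$. Under GRH, \eqref{Prachar} yields \eqref{ShortBV} for $D^2\leq H/(\log X)^{2A+2}$. The Maynard--Tao sieve needs moduli as large as a fixed power of $X$. Thus, even under GRH, this approach only reaches $H=X^{\varepsilon}$, with a bound for the gaps that tends to infinity as $\varepsilon\to 0$. No improvement of \eqref{ShortBV} can remove this obstacle: the estimate is false for $D\geq H^2$, since most progressions then miss the interval altogether.

In this paper we obtain the analogue of Selberg's theorem for clusters of primes. Recall that a set $\{h_1,\dots,h_k\}$ of distinct non-negative integers is \emph{admissible} if it omits a residue class modulo every prime. Throughout, $X$ denotes a large integer and
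$$\delta:=10^{-6}.$$

\begin{thm}\label{Main}
Assume GRH. Let $m\geq 2$. There is $k_0(m)=e^{O(m)}$ such that the following holds for every admissible set $\{h_1,\dots,h_k\}$ with $k\geq k_0(m)$, and some constant $C=C(k)$. Let $2\leq H\leq X$. Then for all $x\in[X,2X]$ outside a set of measure $O(X(\log X)^CH^{-\delta})$, there are at least $H/(\log X)^C$ integers $n\in(x,x+H]$ for which at least $m$ of the numbers $n+h_1,\dots,n+h_k$ are prime.

In particular, there are constants $C_m$ and $G_m=e^{O(m)}$ such that for almost all $x$, the interval $(x,x+(\log x)^{C_m}]$ contains primes $p_1<\dots<p_m$ with $p_m-p_1\leq G_m$.
\end{thm}

\begin{rem}
The length of the interval is best possible apart from the value of the exponent. Indeed, by an upper bound sieve there are $O_m(X/(\log X)^m)$ such clusters up to $X$, so that necessarily $C_m\geq m$. We have not tried to optimize any of the constants.
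\end{rem}

We get around the failure of \eqref{ShortBV} by using the fact that the coefficients of a sieve do not depend on the interval. By a \emph{sieve weight of level $D$ and order $B$} we mean a function on $\Z$ of the form
\begin{equation}\label{Weight}
w(n)=\sum_{q\leq D}\ \sum_{a\md q}\lambda(q,a)\one_{n\equiv a\md q},\qquad \sum_{a\md q}|\lambda(q,a)|\leq \tau(q)^B,
\end{equation}
where $\tau$ is the divisor function, and the $\lambda(q,a)$ are real and vanish unless $q$ is squarefree. We call $w$ \emph{reduced} if $\lambda(q,a)=0$ whenever $(a,q)>1$, and in this case we put
$$\mathfrak S(w):=\sum_{q\le D}\ \sum_{a\md q}\frac{\lambda(q,a)}{\varphi(q)}.$$

\begin{thm}\label{BV}
Assume GRH. Let $B\geq 1$ be fixed. There is a constant $C=C(B)$ such that for $2\leq H\leq X$, and every reduced sieve weight $w$ of level $X^{1/200}$ and order $B$, we have
$$
\frac1X\int_X^{2X}\Big|\sum_{x<n\leq x+H}\Lambda(n)w(n)-\mathfrak S(w)H\Big|^2dx\ll_B H^{2-\delta}(\log X)^C.
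$$
\end{thm}

This saves any given power of $\log X$ once $H$ exceeds a suitable power of $\log X$, and the level does not decrease with $H$. As a second application, we localize R\'enyi's approximation to the twin prime conjecture.

\begin{cor}\label{Renyi}
Assume GRH. There are absolute constants $c, C>0$ such that for $2\le H\le X$, and all $x\in[X,2X]$ outside a set of measure $O(X(\log X)^CH^{-\delta})$, the interval $(x,x+H]$ contains at least $cH/(\log X)^2$ primes $p$ for which $p+2$ has at most $600$ prime factors.
\end{cor}

The proof of Theorem \ref{BV} rests on an unconditional Type II estimate. We read the difference of two products as the determinant of two lattice points, cover the lattice points by thin sectors, and compare a fourth moment over these sectors with its analogue for a random element of $\SL(\Z/\ell\Z)$. Passing from a Type II sum to pairs of lattice points with small determinant, and averaging a moment over $\SL(\Z)$ in residue classes, are ideas that appear in OpenAI's work \cite{OA} on the prime factors of $p-1$; see also Lichtman \cite{Li} and L\"u, Wang and Wu \cite{LWW}. In \cite{OA} the determinant is governed by auxiliary small primes, and a moment of growing order is required, as in the work of Helfgott and Radziwi\l\l{} \cite{HeRa}. In our setting the determinant is small because the interval is short, and the cancellation comes from the sieve weight.

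\section{Plan of the proof of Theorem \ref{Main} and main ingredients}

We write $\LL=\log X$ and $D=X^{1/200}$, and we denote by $\omega(n)$ the number of distinct prime factors of $n$. Implied constants, including those in exponents such as $\LL^{O(1)}$, may depend on the order $B$. We often use the standard bound
\begin{equation}\label{Divisor}
\sum_{Q<\ell\leq X}\frac{\tau(\ell)^{O(1)}}{\ell^{1+\sigma}}\ll Q^{-\sigma}\LL^{O(1)}\qquad (Q\geq 1,\ \sigma\geq 0).
\end{equation}
For a function $F$ on $[X,3X]$ we put $\|F\|^2=X^{-1}\int_X^{3X}|F(x)|^2dx$.

The first step is to split a reduced sieve weight $w$ of level $D$ and order $B$ according to the size of the conductor. For $r$ squarefree and $(a,r)=1$, define
\begin{equation}\label{Defg}
g_{r,a}(n):=\prod_{p\mid r}\Big(\one_{n\equiv a\md p}-\frac1{p-1}\Big)=\sum_{t\mid r}\frac{\mu(r/t)}{\varphi(r/t)}\one_{n\equiv a\md t}.
\end{equation}
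Then $|g_{r,a}|\leq 1$, and for $q$ squarefree and $(a,q)=1$ we have $\one_{n\equiv a\md q}=\sum_{rs=q}g_{r,a}(n)/\varphi(s)$. Inserting this in \eqref{Weight} gives
\begin{equation}\label{Expansion}
w=\sum_{r\leq D}\ \sum_{a\md r}\xi(r,a)g_{r,a},\qquad \sum_{a\md r}|\xi(r,a)|\ll\tau(r)^B\LL^{O(1)},
\end{equation}
where $r$ is squarefree, $(a,r)=1$, and the term $r=1$ is the constant $\mathfrak S(w)$. Given $H\geq 2$, we set
$$Q:=H^{1/4},$$
and we let $w^{\flat}$ and $\ws$ be the parts of \eqref{Expansion} with $r\leq Q$ and $r>Q$ respectively. The heart of the paper is the following result, which does not use GRH.

\begin{thm}\label{Large}
Let $2\leq H\leq X^{1/1000}$. Then
$$
\Big\|\sum_{x<n\leq x+H}\Lambda(n)\ws(n)\Big\|^2\ll H^{2-1/864}\LL^{O(1)}.
$$
\end{thm}

Its proof occupies Section 3. Let us first see how it implies the results of the introduction.

\begin{proof}[Proof of Theorem \ref{BV}]
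Suppose first that $H\leq X^{1/1000}$. Since $\sum_{t\mid r}\mu(r/t)/(\varphi(r/t)\varphi(t))=\one_{r=1}$ for squarefree $r$, it follows from \eqref{Defg} that
$$
\sum_{x<n\leq x+H}\Lambda(n)g_{r,a}(n)=H\one_{r=1}+\sum_{t\mid r}\frac{\mu(r/t)}{\varphi(r/t)}E(x,H;t,a).
$$
Hence \eqref{Prachar} (applied at $X$ and $2X$), \eqref{Expansion} and Minkowski's inequality give
$$
\Big\|\sum_{x<n\leq x+H}\Lambda(n)w^\flat(n)-\mathfrak S(w)H\Big\|\ll QH^{1/2}\LL^{O(1)}=H^{3/4}\LL^{O(1)}.
$$
Together with Theorem \ref{Large}, this shows that
\begin{equation}\label{SmallH}
\Big\|\sum_{x<n\leq x+H}\Lambda(n)w(n)-\mathfrak S(w)H\Big\|^2\ll H^{2-1/864}\LL^{O(1)}.
\end{equation}
If $X^{1/1000}<H\leq X$, we cut $(x,x+H]$ into intervals of a common length $H'\in[\frac12X^{1/1000},X^{1/1000}]$. For $x\in[X,2X]$ their left endpoints lie in $[X,3X]$. By \eqref{SmallH} for $H'$ and Minkowski's inequality, the mean square in Theorem \ref{BV} is $\ll H^2X^{-1/864000}\LL^{O(1)}\ll H^{2-\delta}\LL^{O(1)}$.
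\end{proof}

To deduce Theorem \ref{Main} we need two known results. The first is the analogue of Theorem \ref{BV} without the factor $\Lambda(n)$. Estimates of this kind go back to Friedlander \cite{Fr}, and we include the short proof.

\begin{lem}\label{Plain}
Let $w$ be a sieve weight of level $X^{1/100}$ and order $B$, not necessarily reduced, and let $\mathfrak M(w)=\sum_{q,a}\lambda(q,a)/q$ be its mean value. For $2\leq H\leq X$ we have
$$
\frac1X\int_X^{2X}\Big|\sum_{x<n\leq x+H}w(n)-\mathfrak M(w)H\Big|^2dx\ll H\LL^{O(1)}.
$$
\end{lem}

\begin{proof}
Let $e_{q,a}(x)=\#\{x<n\leq x+H: n\equiv a\md q\}-H/q$. This function has period $q$, is bounded by $1$, and has mean square at most $H/q$. If $t\mid q$, the average of $e_{q,a}(x+jt)$ over $j$ modulo $q/t$ is $(t/q)e_{t,a}(x)$. Taking $t=(q,q')$, we find that the mean value of $e_{q,a}e_{q',a'}$ is $t^2/(qq')$ times that of $e_{t,a}e_{t,a'}$. It is therefore at most $H/[q,q']$ in absolute value, and
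$$\int_X^{2X}e_{q,a}(x)e_{q',a'}(x)\,dx\ll \frac{XH}{[q,q']}+[q,q']\ll\frac{XH}{[q,q']}.$$
The lemma follows on summing over $q,a,q',a'$.
\end{proof}

The second is the Maynard--Tao sieve. The statement below follows from Propositions 4.1 and 4.3 of \cite{Ma}, applied with a smooth function $F$ for which $\sum_iJ_k^{(i)}(F)>1000\,m\,I_k(F)$. The size and support of the coefficients are given in Section 5 of \cite{Ma}.

\begin{lem}[Maynard \cite{Ma}]\label{Maynard}
Let $m\ge 2$. There is $k_0(m)=e^{O(m)}$ with the following property. Let $\{h_1,\dots,h_k\}$ be admissible, with $k\geq k_0(m)$. Put $R=X^{1/500}$ and $W=\prod_{p\leq\log\log\log X}p$, and choose $v_0$ with $(v_0+h_i,W)=1$ for all $i$. There are real numbers $\varrho_{d_1,\dots,d_k}\ll_k\LL^k$, vanishing unless $d_1\cdots d_k$ is squarefree, coprime to $W$ and at most $R$, such that for
$$
\nu(n):=\one_{n\equiv v_0\md W}\Big(\sum_{d_i\mid n+h_i\ \forall i}\varrho_{d_1,\dots,d_k}\Big)^2,\qquad P(n):=\#\{i: n+h_i\text{ is prime}\},
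$$
the sums $S_1=\sum_{X\leq n<2X}\nu(n)$ and $S_2=\sum_{X\leq n<2X}P(n)\nu(n)$ satisfy $S_1/X\to\infty$, and $S_2\geq 2mS_1$ for large $X$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Main}]
In this proof the implied constants may depend on the admissible set, and the exponents of $\LL$ on $k$. Take $X$ so large that every prime factor of every difference $h_i-h_j$ $(i\neq j)$ divides $W$. Expand the square in $\nu$, with variables $d_i$ and $e_i$. Each non-zero term is supported on one class modulo the squarefree number $q=W\prod_i[d_i,e_i]\leq WR^2\leq D$, and a given $q$ arises from at most $(3k)^{\omega(q)}$ terms. So, up to a constant factor of size $\LL^{O(1)}$, $\nu$ is a sieve weight of level $D$ and order $O_k(1)$. In the same sense, $\nu^2$ is a sieve weight of level $D^2$.

Let $\nu_i$ consist of the terms with $d_i=e_i=1$. Then $\nu_i(n)=\nu(n)$ whenever $n+h_i$ is a prime exceeding $R$. Moreover, the weight $n\mapsto\nu_i(n-h_i)$ is reduced, since its classes are $v_0+h_i$ modulo $W$ and $h_i-h_j$ modulo $[d_j,e_j]$. Put $\sigma_0=\mathfrak M(\nu)$ and $\sigma_i=\mathfrak S(\nu_i(\cdot-h_i))$. We have $S_1=X\sigma_0+O(D\LL^{O(1)})$. The Bombieri--Vinogradov theorem gives, as in the proof of Lemma 5.2 of \cite{Ma},
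$$S_2=(1+o(1))\frac{X}{\log X}\sum_{i=1}^k\sigma_i+o(X).$$
Hence Lemma \ref{Maynard} implies that $\sigma_0\to\infty$, and that for large $X$
\begin{equation}\label{Sigmas}
\sum_{i=1}^k\sigma_i\geq \frac32m\sigma_0\log X.
\end{equation}

We now apply Lemma \ref{Plain} to $\nu$ and $\nu^2$, and Theorem \ref{BV} to each $\nu_i(\cdot-h_i)$. By Chebyshev's inequality, for all $x\in[X,2X]$ outside a set of measure $O(X\LL^{O(1)}H^{-\delta})$, and all $1\le i\le k$, we have
\begin{gather*}
\sum_{x<n\leq x+H}\nu(n)\leq H(\sigma_0+1),\qquad \sum_{x<n\leq x+H}\nu(n)^2\ll H\LL^{O(1)},\\
\sum_{x<n\leq x+H}\Lambda(n+h_i)\nu_i(n)\geq H(\sigma_i-1).
\end{gather*}
Since $\nu_i\ll D\LL^{O(1)}$, the proper prime powers up to $4X$ have total weight $O(X^{3/5})$ in the last sum. Their contribution therefore exceeds $H$ in absolute value only on a set of $x$ of measure $O(X^{3/5})$, which we also remove. For the remaining $x$, \eqref{Sigmas} gives
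$$
\sum_{x<n\leq x+H}P(n)\nu(n)\geq \frac{H}{\log (4X)}\sum_{i=1}^k(\sigma_i-2)\geq\frac54mH\sigma_0,
$$
and thus $\sum_{x<n\leq x+H}(P(n)-m)\nu(n)\geq H$. If $\mathcal N$ is the set of $n\in(x,x+H]$ with $P(n)\geq m$, then
$$H^2\leq \Big(k\sum_{n\in\mathcal N}\nu(n)\Big)^2\ll|\mathcal N|H\LL^{O(1)}$$
by the Cauchy--Schwarz inequality. This proves the first assertion. For the second, take $H=\LL^{(C+1)/\delta}$, and use the admissible set formed by the first $k$ primes larger than $k$, which has diameter $O(k\log k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Renyi}]
Let $\lambda_q^-$ be the lower bound weights of the linear sieve of level $D$, for sifting by the odd primes below $D^{1/3}=X^{1/600}$ (see Chapters 11 and 12 of \cite{FrIw}). Then $|\lambda_q^-|\leq 1$, and $w(n)=\sum_{q\mid n+2}\lambda_q^-$ is a reduced sieve weight with $\mathfrak S(w)\gg1/\LL$. It is a lower bound for the indicator function of those $n$ for which $n+2$ has no odd prime factor below $X^{1/600}$. We apply Theorem \ref{BV} and Chebyshev's inequality, and discard the proper prime powers as above. Finally, an integer up to $4X$ with no prime factor below $X^{1/600}$ has at most $600$ prime factors when $X$ is large.
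\end{proof}

We close this section with the two facts about $\SL$ on which Theorem \ref{Large} depends. For positive integers $U$ and $J$, let
$$
\G(U,J):=\Big\{\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\SL(\Z):\ 1\leq a,c\leq U,\ \ 1\leq d\leq Jc\Big\}.
$$
The first fact is that this set is equidistributed in residue classes. This is a classical consequence of Weil's bound for Kloosterman sums, and similar statements are used in \cite{OA} and \cite{LWW}.

\begin{lem}\label{Equi}
Let $U$ be large, $\G=\G(U,J)$, and $\varepsilon>0$. Then $|\G|\asymp U^2J$. If $\ell\leq U$ is squarefree and $F:\SL(\Z/\ell\Z)\to[-1,1]$, then
$$
\frac1{|\G|}\sum_{\gamma\in\G}F(\gamma\bmod\ell)=\frac{1}{|\SL(\Z/\ell\Z)|}\sum_{\gamma\in\SL(\Z/\ell\Z)}F(\gamma)+O_\varepsilon\big(\ell^3U^{-1/2+\varepsilon}\big).
$$
\end{lem}

\begin{proof}
It is enough to show that the number of $\gamma\in\G$ congruent to a given element of $\SL(\Z/\ell\Z)$, with entries $a_0,b_0,c_0,d_0$, is
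\begin{equation}\label{Count}
\frac{U^2J}{\zeta(2)|\SL(\Z/\ell\Z)|}+O_\varepsilon\big(JU^{3/2+\varepsilon}\big).
\end{equation}
Fix $c\leq U$ with $c\equiv c_0\md\ell$. Write $c=c_1c_2$, where $c_1$ is composed of primes dividing $\ell$, and $(c_2,\ell)=1$. We must count the pairs $1\le a\leq U$, $1\le d\leq Jc$ with $ad\equiv1\md{c_2}$ and
\begin{equation}\label{Cong}
a\equiv a_0,\quad d\equiv d_0\md\ell,\qquad ad\equiv 1+b_0c\md{\ell c_1}.
\end{equation}
Since $(a_0,c_1)=1$, each of the $c_1$ lifts of $a_0$ modulo $\ell c_1$ determines exactly one class $d$ modulo $\ell c_1$ satisfying \eqref{Cong}. Fix one of these $c_1$ pairs of classes. Then $a$ and $d$ run over progressions whose common difference is coprime to $c_2$, and whose lengths are $P_1=U/(\ell c_1)$ and $P_2=Jc_2/\ell$, up to $O(1)$. By completion of sums and Weil's bound (Corollary 11.12 of \cite{IwKo}), the number of solutions of $ad\equiv 1\md{c_2}$ in these progressions is
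$$
\frac{\varphi(c_2)}{c_2^2}P_1P_2+O_\varepsilon\Big(\Big(1+\frac{P_1}{c_2}\Big)\Big(1+\frac{P_2}{c_2}\Big)c_2^{1/2+\varepsilon}\Big).
$$
As $P_1/c_2\leq U/c$ and $P_2/c_2\leq J$, the total for the given $c$ is
$$\frac{UJ}{\ell^2}\cdot\frac{\varphi(c_2)}{c_2}+O_\varepsilon\big(JU^{1+\varepsilon}c_2^{-1/2}\big).$$
Now $\sum_{c\leq U}c_2^{-1/2}\ll U^{1/2}\prod_{p\mid\ell}(1-p^{-1/2})^{-1}\ll_\varepsilon U^{1/2+\varepsilon}$, while
$$
\sum_{\substack{c\leq U\\ c\equiv c_0\md\ell}}\frac{\varphi(c_2)}{c_2}=\sum_{\substack{t\leq U\\ (t,\ell)=1}}\frac{\mu(t)}{t}\Big(\frac{U}{t\ell}+O(1)\Big)=\frac U\ell\prod_{p\nmid\ell}\Big(1-\frac1{p^2}\Big)+O(\log U).
$$
Since $|\SL(\Z/\ell\Z)|=\ell^3\prod_{p\mid\ell}(1-p^{-2})$, we obtain \eqref{Count}.
\end{proof}

The second fact is a computation in the random model. It is the source of the cancellation. We write $\det(z,z')$ for the determinant of the matrix with rows $z$ and $z'$.

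\begin{lem}\label{Local}
Let $p$ be a prime, let $z_1,\dots,z_4\in\F_p^2$ be row vectors, and put $\Delta_{ij}=\det(z_i,z_j)$. Let $\gamma$ be uniformly distributed in $\SL(\F_p)$, and write $z_i\gamma=(m_i,n_i)$. Let $\mathcal E_p$ be a non-empty set of ordered pairs $(i,j)$ with $1\le i\neq j\le 4$, let $u_{ij}\in\F_p^{\times}$ for $(i,j)\in\mathcal E_p$, and set $u_{ij}=0$ for the other pairs. Then
$$
\Gamma_p:=\ex\Big(\prod_{(i,j)\in\mathcal E_p}g_{p,u_{ij}}(m_in_j)\Big)\ll\frac1p.
$$
Moreover, $\Gamma_p\ll p^{-2}$ provided that
\begin{equation}\label{Good}
\Delta_{ij}\notin\{0,\ u_{ij},\ -u_{ji},\ u_{ij}-u_{ji}\}\qquad\text{for all }1\leq i<j\leq 4.
\end{equation}
The implied constants are absolute.
\end{lem}

\begin{proof}
For $(i,j)\in\mathcal E_p$, let $\mathcal A_{ij}$ be the event $m_in_j=u_{ij}$. If $\Delta_{ij}\neq0$, the matrix with rows $(m_i,n_i)$ and $(m_j,n_j)$ is uniformly distributed among the $p^3-p$ matrices of determinant $\Delta_{ij}$. On $\mathcal A_{ij}$ we have $m_jn_i=u_{ij}-\Delta_{ij}$, and so
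\begin{equation}\label{Single}
\pr(\mathcal A_{ij})=\frac{p-1}{p(p+1)}\ \text{ if }\Delta_{ij}\neq u_{ij},\qquad \pr(\mathcal A_{ij})=\frac{2p-1}{p(p+1)}\ \text{ if }\Delta_{ij}=u_{ij}.
\end{equation}
If $\Delta_{ij}=0$, then either one of $z_i,z_j$ vanishes and $\mathcal A_{ij}$ is empty, or $z_j$ is a non-zero multiple of $z_i\ne0$ and $\pr(\mathcal A_{ij})=1/(p+1)$. In all cases $\pr(\mathcal A_{ij})\leq 2/p$. Bounding all but one of the factors by $1$ gives $|\Gamma_p|\leq 2/p+1/(p-1)$.

Now assume \eqref{Good}, and note that it then holds for $i>j$ as well. If $|\mathcal E_p|=1$, then $\Gamma_p\ll p^{-2}$ by \eqref{Single}. If $|\mathcal E_p|\geq2$, we expand the product, and see that it suffices to prove $\pr(\mathcal A_{ij}\cap\mathcal A_{i'j'})\ll p^{-2}$ for distinct pairs in $\mathcal E_p$. When $(i',j')=(j,i)$ the intersection is empty, because $u_{ij}-\Delta_{ij}\neq u_{ji}$. Otherwise $\{i',j'\}\neq\{i,j\}$, and we write
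$$z_{i'}=\kappa_1z_i+\kappa_2z_j,\qquad z_{j'}=\kappa_3z_i+\kappa_4z_j.$$
No two of $z_1,\dots,z_4$ are proportional. Hence $\kappa_1\kappa_3=0$ only if $j\in\{i',j'\}$, and $\kappa_2\kappa_4=0$ only if $i\in\{i',j'\}$. So these two products do not both vanish. On $\mathcal A_{ij}$ the entries $m_i,n_i,m_j,n_j$ are non-zero, and they are determined by $m_i$ and $t=m_j/m_i$. With $u=u_{ij}$ and $\Delta=\Delta_{ij}$, we have
$$
m_{i'}n_{j'}=\kappa_1\kappa_3(u-\Delta)t^{-1}+\kappa_1\kappa_4u+\kappa_2\kappa_3(u-\Delta)+\kappa_2\kappa_4ut.
$$
Since $u(u-\Delta)\neq0$, this equals $u_{i'j'}$ for at most two values of $t$. Therefore $\pr(\mathcal A_{ij}\cap\mathcal A_{i'j'})\leq 2(p-1)/(p^3-p)\leq 2p^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{Large}}

Throughout this section $2\leq H\leq X^{1/1000}$. We begin with a crude bound for $\ws$. By \eqref{Defg} and \eqref{Expansion}, $|\ws|$ is at most $O(\LL^{O(1)})$ times a sieve weight of level $D$ and order $B$ with non-negative coefficients. Since $D^8\leq X$, expanding the eighth power gives
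$$\sum_{n\leq16X}|\ws(n)|^8\ll X\LL^{O(1)}\sum_{q_1,\dots,q_8\leq D}\frac{(\tau(q_1)\cdots\tau(q_8))^B}{[q_1,\dots,q_8]}\ll X\LL^{O(1)}.$$
By H\"older's inequality, it follows that
\begin{equation}\label{Crude}
\sum_{n\leq16X}\tau(n)^2\big(|\ws(n)|^2+|\ws(n)|^4\big)\ll X\LL^{O(1)}.
\end{equation}
We shall also use that for a finitely supported real sequence $F$,
\begin{equation}\label{Fejer}
\int_\R\Big|\sum_{x<k\leq x+H}F(k)\Big|^2dx=H\sum_{k,k'}F(k)F(k')K(k-k'),
\end{equation}
where $K(h):=\max(0,1-|h|/H)$. Theorem \ref{Large} will follow from a Type I and a Type II estimate, and we treat the former first.

\begin{pro}\label{TypeI}
Let $\alpha_m\in[-1,1]$ be supported on $1\le m\leq X^{1/3}$. Then
$$
\Big\|\sum_{x<mn\leq x+H}\alpha_m\ws(mn)\Big\|^2\ll H^{2-1/4}\LL^{O(1)}.
$$
\end{pro}

\begin{proof}
Put $F(k)=\ws(k)\sum_{m\mid k}\alpha_m$. Applying \eqref{Fejer} to the restriction of $F$ to $(X,4X]$, we bound the left hand side by
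\begin{equation}\label{TypeIOpen}
\frac HX\sum_{|h|<H}\Big|\sum_{k\in I_h}F(k)F(k+h)\Big|,
\end{equation}
where the $I_h$ are intervals of length at most $3X$. After inserting \eqref{Expansion}, we have to sum the periodic functions
$$G(k)=\one_{m\mid k}\,\one_{m'\mid k+h}\,g_{r,a}(k)\,g_{r',a'}(k+h),\qquad Q<r,r'\leq D.$$
By \eqref{Defg}, the sum of $G$ over $I_h$ is $|I_h|\mathfrak M(G)+O(\tau(r)\tau(r'))$, where $\mathfrak M(G)$ is the mean value of $G$. The error terms contribute $O(H^2X^{-1/3}D^2\LL^{O(1)})=O(1)$ to \eqref{TypeIOpen}.

Let $\ell=[r,r']$. For $p\mid\ell$, we adopt the convention that $a\equiv0\md p$ if $p\nmid r$, and likewise for $a'$. Call such a prime \emph{bad} if $h$ is congruent to one of $-a$, $a'$, $a'-a$ modulo $p$, and let $\mathfrak b(h)$ be the product of the bad primes. The mean $\mathfrak M(G)$ is a product of local factors. If $p^v\,\|\,[m,m']$, then the factor at $p$ is at most $p^{-v}$ in absolute value. For $p\mid\ell$ we can do better.

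If $p\mid mm'$, then $k\equiv0$ or $-h\md p$ on the support of $G$. Unless $p$ is bad, one of the functions $g_{p,a}(k)$, $g_{p,a'}(k+h)$ occurs in $G$ and equals $-1/(p-1)$ there. The factor is then $O(p^{-v-1})$.

If $p\nmid mm'$, the factor equals
$$-\frac1{p(p-1)}\qquad\text{or}\qquad\frac{\one_{h\equiv a'-a\md p}}{p}-\frac{2}{p(p-1)}+\frac1{(p-1)^2},$$
according as $p$ divides one or both of $r,r'$. This is always $O(1/p)$, and it is $O(p^{-2})$ unless $p$ is bad.

Combining these bounds yields
$$
|\mathfrak M(G)|\leq \tau(\ell)^{O(1)}\,\frac{(\ell,mm')}{[m,m']}\,\frac{\mathfrak b(h)}{\ell^2}.
$$
Since $\ell$ is squarefree, we have
$$\sum_{m,m'\leq X^{1/3}}\frac{(\ell,mm')}{[m,m']}\leq\sum_{f\mid\ell}f\sum_{\substack{t\leq X\\ f\mid t}}\frac{\tau(t)^2}{t}\ll\tau(\ell)^3\LL^4.$$
We also have
$$\sum_{|h|<H}\mathfrak b(h)\leq\sum_{f\mid\ell}f\,3^{\omega(f)}\Big(\frac{2H}f+1\Big)\ll\tau(\ell)^3(H+\ell).$$
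Each $\ell$ arises from at most $\tau(\ell)^2$ pairs $(r,r')$. Thus, by \eqref{Expansion} and \eqref{Divisor}, the main terms contribute to \eqref{TypeIOpen} an amount
$$
\ll H\LL^{O(1)}\sum_{Q<\ell\leq D^2}\tau(\ell)^{O(1)}\frac{H+\ell}{\ell^2}\ll\frac{H^2}{Q}\LL^{O(1)}.\qedhere
$$
\end{proof}

The Type II estimate will be reduced to the following correlation bound for eight values of $\ws$. Let $\mathcal E$ be the set of the eight ordered pairs $(i,j)$ with $1\leq i,j\leq4$ and $i-j$ odd.

\begin{pro}\label{Cycle}
Let $\G=\G(U,J)$, where $U\geq\frac12X^{1/3-1/2000}$. Let $\ZZ=\Z^2\cap[-L,L]^2$, where $\sqrt H\leq L\leq X$. For $\mathbf z=(z_1,\dots,z_4)\in\ZZ^4$ define
$$
\Phi(\mathbf z):=\frac1{|\G|}\sum_{\gamma\in\G}\ \prod_{(i,j)\in\mathcal E}\ws(m_in_j),\qquad\text{where }(m_i,n_i)=z_i\gamma.
$$
Then
$$\frac1{|\ZZ|^4}\sum_{\mathbf z\in\ZZ^4}|\Phi(\mathbf z)|\ll H^{-1/24}\LL^{O(1)}.$$
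\end{pro}

\begin{proof}
We expand each of the eight factors by \eqref{Expansion}, with moduli $Q<r_{ij}\leq D$ and classes $u_{ij}$ modulo $r_{ij}$. Let $\ell$ be the least common multiple of the $r_{ij}$, so that $\ell$ is squarefree and $Q<\ell\leq D^8\le U$. The product $\prod_{(i,j)\in\mathcal E}g_{r_{ij},u_{ij}}(m_in_j)$ is bounded by $1$, and depends only on $\gamma$ modulo $\ell$. By Lemma \ref{Equi} and the Chinese remainder theorem, its average over $\G$ is
$$\prod_{p\mid\ell}\Gamma_p+O_\varepsilon\big(D^{24}U^{-1/2+\varepsilon}\big),$$
where $\Gamma_p$ is as in Lemma \ref{Local}, with $\mathcal E_p=\{(i,j)\in\mathcal E:p\mid r_{ij}\}$. The sum of the absolute values of all the coefficients is $O(D^8\LL^{O(1)})$. Since $\frac16-\frac1{4000}-\frac{32}{200}>\frac1{200}$, the error terms contribute $O(X^{-1/200})=O(1/H)$ to $\Phi(\mathbf z)$.

Fix the moduli and the classes, and let $\mathfrak b(\mathbf z)$ be the product of the primes $p\mid\ell$ for which \eqref{Good} fails. Lemma \ref{Local} gives
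\begin{equation}\label{ProdGamma}
\prod_{p\mid\ell}|\Gamma_p|\leq\tau(\ell)^{O(1)}\frac{\mathfrak b(\mathbf z)}{\ell^2}.
\end{equation}
It remains to average $\mathfrak b(\mathbf z)$, for $\mathbf z$ uniformly distributed in $\ZZ^4$.

Let $\rho(t)$ be the number of ways of writing $t$ as a product of two integers in $[-L,L]$. Then $\rho(0)\ll L$, and $\rho(t)\leq2\tau(|t|)$ for $t\ne0$. Hence any given integer $h$ is the determinant of
$$\sum_t\rho(t)\rho(t-h)\leq\sum_t\rho(t)^2\ll L^2\LL^3$$
pairs in $\ZZ^2$. All these determinants are at most $2L^2$ in absolute value, and $L^2\ge H$. So for $i\ne j$, any $f'\geq1$ and any integer $u$, we have
\begin{equation}\label{DetClass}
\pr\big(\det(z_i,z_j)\equiv u\md{f'}\big)\ll\LL^3\Big(\frac1{f'}+\frac1H\Big).
\end{equation}
For each $p\mid\ell$, the failure of \eqref{Good} is a union of at most $24$ events. Each of them prescribes one of the six determinants $\det(z_i,z_j)$, $i<j$, modulo $p$. Let $f\mid\ell$, and choose one such event for every $p\mid f$. Then some determinant is prescribed modulo a divisor $f'\geq f^{1/6}$ of $f$. By \eqref{DetClass}, we deduce that $\pr(f\mid\mathfrak b(\mathbf z))\ll24^{\omega(f)}\LL^3(f^{-1/6}+H^{-1})$, and therefore
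$$
\ex\big(\mathfrak b(\mathbf z)\big)\leq\sum_{f\mid\ell}f\,\pr\big(f\mid\mathfrak b(\mathbf z)\big)\ll\tau(\ell)^{6}\LL^3\Big(\ell^{5/6}+\frac\ell H\Big).
$$
Each $\ell$ arises from at most $\tau(\ell)^8$ choices of the moduli. Using \eqref{Expansion}, \eqref{ProdGamma} and \eqref{Divisor}, we conclude that
$$
\ex\big(|\Phi(\mathbf z)|\big)\ll\frac1H+\LL^{O(1)}\sum_{Q<\ell\leq D^8}\tau(\ell)^{O(1)}\Big(\frac1{\ell^{7/6}}+\frac1{\ell H}\Big)\ll Q^{-1/6}\LL^{O(1)}.\qedhere
$$
\end{proof}

\begin{pro}\label{TypeII}
Let $X^{1/3}\leq M\leq N$ and $X/4\leq MN\leq4X$. Let $\alpha_m,\beta_n\in[-1,1]$ be supported on $(M,2M]$ and $(N,2N]$ respectively. Then
$$
\int_\R\Big|\sum_{x<mn\leq x+H}\alpha_m\beta_n\ws(mn)\Big|^2dx\ll XH^{2-1/864}\LL^{O(1)}.
$$
\end{pro}

\begin{proof}
We apply \eqref{Fejer}, write the two products as $k=mn'$ and $k'=m'n$, and group the variables into the lattice points $v=(m,n)$ and $v'=(m',n')$ of the box $\mathcal B=\Z^2\cap((M,2M]\times(N,2N])$. Then $k-k'=\det(v,v')$, and the integral equals $HS$, where
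$$
S=\sum_{v,v'\in\mathcal B}\eta(v)\eta(v')K(\det(v,v'))\,\Omega(v,v').
$$
Here $\eta(v)=\alpha_m\beta_n$, and $\Omega(v,v')=\ws(mn')\ws(m'n)$ is a symmetric function, defined on all of $\Z^2\times\Z^2$.

We cover $\mathcal B$ by thin sectors, using Farey fractions. Put
$$U=\lfloor M/\sqrt H\rfloor,\qquad J=\lceil3N/M\rceil,\qquad Y=H^{1/432},\qquad \G=\G(U,J).$$
Given $v\in\mathcal B$, let $b/a$ and $d/c$ be the consecutive fractions, among those with denominator at most $U$, for which
$$\frac ba\leq\frac nm<\frac dc.$$
Then $ad-bc=1$ and $1\leq a,c\leq U<a+c$. Also $b\geq0$ and $0<d/c\leq2N/M+1\leq J$. Thus the matrix $\gamma(v)$ with rows $(a,b)$ and $(c,d)$ belongs to $\G$. We write $S=S'+S''$, where $S'$ collects the terms for which $\gamma(v)$ satisfies $\min(a,c)<U/Y$, and we bound the two parts separately.

\smallskip

\noindent\textbf{Case 1}: $\min(a,c)<U/Y$.

Let $t/s$ be whichever of $b/a$, $d/c$ has the smaller denominator. Then $s<U/Y$ and $0\leq t\leq Js$. The other denominator exceeds $U/2$, so that $|n/m-t/s|\leq2/(sU)$, and hence
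$$|sn-tm|\leq 4M/U\leq8\sqrt H.$$
The values of $s$, $t$ and $sn-tm$ determine $m$ modulo $s$, and then $m$ determines $n$. The number of points $v$ in this case is therefore
$$\ll\sum_{s<U/Y}Js\cdot\sqrt H\cdot\frac Ms\ll\frac{JM^2}{Y}\ll\frac XY.$$
Given $v$, let $f=\gcd(m,n)$. The determinant $\det(v,v')$ is a multiple of $f$, and each of its values determines $m'$ modulo $m/f$. So there are $O(H+f)$ points $v'\in\mathcal B$ with $|\det(v,v')|<H$. Since $\sum_{v\in\mathcal B}\gcd(m,n)\ll X\LL$, the sum $S'$ has $O(XH\LL/Y)$ non-zero terms. On the other hand, \eqref{Crude} gives
$$
\sum_{\substack{v,v'\in\mathcal B\\ |\det(v,v')|<H}}\Omega(v,v')^2\leq\sum_{\substack{k,k'\leq16X\\ |k-k'|<H}}\tau(k)\tau(k')\ws(k)^2\ws(k')^2\ll XH\LL^{O(1)}.
$$
By the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{Case1}
S'\ll XHY^{-1/2}\LL^{O(1)}.
\end{equation}

\smallskip

\noindent\textbf{Case 2}: $\min(a,c)\geq U/Y$.

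Let $\gamma=\gamma(v)$, and let $v'\in\mathcal B$ satisfy $|\det(v,v')|<H$. Then $|n'/m'-n/m|<H/M^2$, so $n'/m'$ lies within $1/(ac)+H/M^2$ of both $b/a$ and $d/c$. We have $v'=z'\gamma$, where $z'=(dm'-cn',\ an'-bm')$, and both coordinates of $z'$ have absolute value at most
$$\frac{2M}{\min(a,c)}+\frac{2UH}{M}\leq6Y\sqrt H=:L.$$
The same applies to $v=z\gamma$. Thus $z$ and $z'$ belong to $\ZZ=\Z^2\cap[-L,L]^2$, and $\det(v,v')=\det(z,z')$. For each $\gamma\in\G$, consider the real symmetric matrix
$$T_\gamma=\Big(K(\det(z,z'))\,\Omega(z\gamma,z'\gamma)\Big)_{z,z'\in\ZZ}.$$
The terms of $S''$ with $\gamma(v)=\gamma$ add up to $\sum_{z,z'\in\ZZ}\eta_1(z)\eta_2(z')T_\gamma(z,z')$, for some functions $\eta_1,\eta_2$ that depend on $\gamma$ and are bounded by $1$. The absolute value of this sum is at most $|\ZZ|$ times the operator norm of $T_\gamma$, and the fourth power of that norm is at most $\operatorname{tr}T_\gamma^4$. As these traces are non-negative, we may sum over all of $\G$, and H\"older's inequality gives
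$$
|S''|\leq|\ZZ|\,|\G|\Big(\frac1{|\G|}\sum_{\gamma\in\G}\operatorname{tr}T_\gamma^4\Big)^{1/4}.
$$
Now expand the trace. With $z_5=z_1$ and $z_i\gamma=(m_i,n_i)$, we have
$$\prod_{i=1}^4\Omega(z_i\gamma,z_{i+1}\gamma)=\prod_{(i,j)\in\mathcal E}\ws(m_in_j),$$
while the factors $K(\det(z_i,z_{i+1}))$ lie in $[0,1]$ and do not depend on $\gamma$. Since $U\geq\frac12X^{1/3-1/2000}$, Proposition \ref{Cycle} applies, and it shows that
$$
\frac1{|\G|}\sum_{\gamma\in\G}\operatorname{tr}T_\gamma^4\leq\sum_{\mathbf z\in\ZZ^4}|\Phi(\mathbf z)|\ll|\ZZ|^4H^{-1/24}\LL^{O(1)}.
$$
Finally, $|\ZZ|\ll Y^2H$ and $|\G|\ll U^2J\ll X/H$. Therefore
\begin{equation}\label{Case2}
S''\ll|\ZZ|^2|\G|H^{-1/96}\LL^{O(1)}\ll XHY^4H^{-1/96}\LL^{O(1)}.
\end{equation}

\smallskip

Our choice of $Y$ gives $Y^{-1/2}=Y^4H^{-1/96}=H^{-1/864}$, so the proposition follows from \eqref{Case1} and \eqref{Case2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Large}]
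Let $V=X^{1/3}$. For an arithmetic function $f$, denote by $f_{\leq}$ and $f_{>}$ its restrictions to the integers $\leq V$ and $>V$. Put $\theta=\mu_{\leq}*\Lambda_{\leq}$, which is supported on $[1,V^2]$ and satisfies $|\theta(m)|\leq\log m$. For $k>X$, Vaughan's identity (see Section 13.4 of \cite{IwKo}) can be written as
\begin{align*}
\Lambda(k)={}&(\log k)(\mu_{\leq}*1)(k)-\big(((\mu\log)_{\leq}+\theta_{\leq})*1\big)(k)\\
&-(\theta_{>}*1_{>})(k)+\big(\mu_{>}*(\Lambda_{>}*1)\big)(k).
\end{align*}
We multiply by $\ws(k)$, sum over $x<k\leq x+H$, and estimate the norms of the four resulting functions of $x\in[X,3X]$.

In the first term we replace $\log k$ by $\log x+O(H/X)$. By \eqref{Crude}, the error has norm $O(H^2X^{-1}\LL^{O(1)})=O(1)$. After this replacement, the first two terms have norm $O(H^{1-1/8}\LL^{O(1)})$ by Proposition \ref{TypeI}.

Each of the last two terms is a convolution of two real sequences that are supported on integers exceeding $V$ and are $O(\LL)$ in the relevant range. We split both variables into intervals $(2^jV,2^{j+1}V]$. Since $X<k\leq4X$, only the $O(\LL)$ pairs of intervals $(M,2M]$, $(N,2N]$ with $X/4\leq MN\leq4X$ contribute. For each such pair we may assume, by symmetry, that $M\leq N$. Proposition \ref{TypeII} then bounds the norm by $O(H^{1-1/1728}\LL^{O(1)})$. The theorem follows from Minkowski's inequality.
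\end{proof}

\end{document}
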